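\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,booktabs,natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{lm}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\DA}{\mathrm{DA}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\TTC}{\mathrm{TTC}}
\newcommand{\EA}{\mathrm{EADAM}}

\begin{document}

\title{A short proof of the credibility rankings in school choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sirguiado and Xie (2026) rank school choice mechanisms by whether a designer can depart from them, to some student's benefit, without any student noticing. We give a short proof of their three main theorems, including the strict comparisons. No such departure exists exactly when the prescribed outcome is best for every student among the matchings that all students can explain. The rankings then reduce to inclusions between sets of matchings, which we establish by direct construction. For top trading cycles, the construction runs each cycle backward. The only results we quote are the basic optimality properties of the mechanisms.
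\end{abstract}

\maketitle

\section{Introduction}

A family that takes part in centralized school choice knows the announced rule and its own application, but usually little else. An official who overrides the rule may therefore escape notice. \citet{SX} collect cases of favoritism and error from China, Sweden, and the United States, and ask which mechanisms leave the least room for such departures. They call a departure a \emph{safe deviation} if it helps some student and every student can reconcile what she sees with the announced rule. One mechanism is \emph{more credible} than another if it has a safe deviation only in problems where the other also has one.

They prove three main theorems. First, student-proposing deferred acceptance ($\DA$) is more credible than every stable mechanism, and under full disclosure of the assignment it is the only stable mechanism that never has a safe deviation. Second, $\DA$ is strictly more credible than the Boston mechanism ($\BM$), whatever is disclosed. Third, $\DA$ is strictly more credible than top trading cycles ($\TTC$) and efficiency-adjusted deferred acceptance ($\EA$) under full disclosure, and strictly less credible when each student sees only her own assignment.

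Their proofs take the comparisons one at a time and draw on several outside results. The first theorem uses the Rural Hospitals Theorem and a theorem of \citet{Moller}. The second uses the efficiency and nonbossiness of $\BM$. The third uses the indistinguishability results of \citet{DHV}.

We prove all three theorems without these tools. Our first step is to stop tracking individual deviations. A mechanism has no safe deviation precisely when its outcome is the greatest element, in the Pareto order, of the set of matchings that all students can explain. A greatest element of a set is also the greatest element of any subset that contains it. This remark replaces the case distinctions and the separate verifications in the original proofs.

Our second step is to look at stability one student at a time. The outcomes that a student considers possible under $\DA$ are exactly those to which she herself has no objection. One argument shows that she also considers them possible under $\BM$ and under any stable mechanism. For $\TTC$, reversing the trading cycles yields a matching that fills every school she missed with students who outrank her, and this matching supplies her explanation under $\DA$. A single priority profile then gives all the strict comparisons.

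Section~\ref{sec:literature} attributes the ingredients of the proof. Section~\ref{sec:model} sets up the model, Section~\ref{sec:main} states the theorems and explains the argument, and Section~\ref{sec:conclusion} concludes. The proofs are in Appendix~\ref{sec:proof}, and the example for the strict comparisons is in Appendix~\ref{sec:example}.

\subsection{Related literature}\label{sec:literature}

Credibility and innocent explanations originate in the work of \citet{AL} on auctions. \citet{Moller} brings them to one-to-one matching with a publicly observed outcome, and shows that announcing $\DA$ amounts to committing to stability. Comparing mechanisms problem by problem follows \citet{PS}.

The model and the three theorems are due to \citet{SX}, whose proof is the only earlier one we know. We keep several of their ideas. Explanations in which every other student lists at most one school are theirs, and our Lemma~\ref{lm:reproduce} merges their Lemmas~1 and~2 under a weaker hypothesis. Our Lemma~\ref{lm:boston} is their Lemma~3, and we retain their device of letting one student play a best response. Our Lemma~\ref{lm:compare} distills a case distinction that they make for $\TTC$. The priorities and the profiles $P^2$ and $P^3$ in Example~\ref{ex} come from their proof of Theorem~3, and $P^1$ adapts their Boston example to those priorities. Our contribution is the common reduction and the direct proofs that it permits.

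Lemma~\ref{lm:reverse} is a form of their Lemma~4, which they deduce from \citet{DHV}. The latter authors describe what a student is guaranteed by asking which sets of schools can be filled with students who outrank her, and they show that $\TTC$ and Pareto improvements of stable mechanisms honor these guarantees. Related sets appear in \citet{TM} and \citet{DV}. Our lemma is a constructive version of the part of that theory needed here, and we prove it from the definitions.

Finally, the gain from ranking an attainable school first under $\BM$ is the basis of the equilibrium analysis of \citet{ES}. Property~(b) in the proof of Lemma~\ref{lm:reproduce} is essentially the first-choice stability of \citet{DMS}.

\section{Model}\label{sec:model}

There are finite sets $I$ of students and $S$ of schools, with $|I|\geq3$ and $|S|\geq2$. School $s$ has $q_s\geq1$ seats and a strict priority order $\succ_s$ on $I$. If $j\succ_s i$, we say that $j$ \textbf{outranks} $i$ at $s$. Student $i$ has a strict preference $P_i$ on $S\cup\{\emptyset\}$, with weak version $R_i$, where $\emptyset$ stands for being unassigned. She \textbf{lists} the schools that she prefers to $\emptyset$. A \textbf{problem} consists of $I$, $S$, $\succ$, $q$, and the profile $P=(P_i)_{i\in I}$.

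A \textbf{matching} $\mu$ gives each student $i$ an option $\mu(i)\in S\cup\{\emptyset\}$, so that the set $\mu(s)$ of students at each school $s$ has at most $q_s$ members. Write $\mu\geq\eta$ if $\mu(i)\mathrel{R_i}\eta(i)$ for all $i$. Then $\mu$ \textbf{Pareto dominates} $\eta$ if $\mu\geq\eta$ and $\mu\neq\eta$, and a matching is \textbf{efficient} if no matching Pareto dominates it. A matching is \textbf{individually rational} if $\mu(i)\mathrel{R_i}\emptyset$ for all $i$. Efficient matchings are individually rational.

We say that $\mu$ \textbf{closes} $s$ to $i$ if $\mu(s)$ consists of $q_s$ students who all outrank $i$ at $s$. We call $\mu$ \textbf{$i$-stable} if $\mu(i)\mathrel{R_i}\emptyset$ and $\mu$ closes to $i$ every school that she prefers to $\mu(i)$. This property involves no preference other than $P_i$. A matching is \textbf{stable}, in the usual sense, exactly when it is $i$-stable for all $i$.

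With $I$, $S$, $\succ$, and $q$ fixed, a \textbf{mechanism} $\varphi$ selects a matching $\varphi[P]$ for each profile $P$. It is stable or efficient if all its outcomes are. Four mechanisms concern us.
\begin{itemize}
\item $\DA$ selects the student-optimal stable matching: $\DA[P]$ is stable, and $\DA[P]\geq\mu$ for every stable $\mu$ \citep{GS}.
\item $\BM$ proceeds in rounds. In round $k$, each student not yet placed applies to her $k$th option. The option $\emptyset$ takes everyone who applies, and each school permanently admits its highest-priority applicants up to its remaining seats.
\item $\TTC$ proceeds in steps. Each remaining student points to her favorite among $\emptyset$ and the schools with seats left, and each such school points to its highest-priority remaining student. Students who point to $\emptyset$ leave unassigned, and each student on a cycle leaves with a seat at the school she points to. This mechanism is efficient \citep{AS}.
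\item $\EA$ is the mechanism of \citet{Kesten} with all students consenting. He shows that it is efficient and that $\EA[P]\geq\DA[P]$ for all $P$. We need nothing else about it.
\end{itemize}
The three facts just cited are the only outside results used in this paper.

An \textbf{observation structure} $\Gamma$ specifies for each student $i$ the set $\Gamma(i)\subseteq I$ of students whose assignments she sees, with $i\in\Gamma(i)$. Under \textbf{full observation}, $\Gamma(i)=I$ for all $i$. Under \textbf{own-assignment observation}, $\Gamma(i)=\{i\}$ for all $i$. Given $P$, a student who knows everything about the problem except the others' reports considers possible the outcomes in
\[
O_i(\varphi)=\bigl\{\varphi[P_i,P'_{-i}] : P'_{-i}\text{ is a profile of the other students}\bigr\}.
\]
A matching is \textbf{explainable} if, for each $i$, it agrees on $\Gamma(i)$ with some member of $O_i(\varphi)$. Let $E(\varphi)$ be the set of explainable matchings. Our notation suppresses its dependence on $P$ and $\Gamma$. Note that $\varphi[P]\in E(\varphi)$.

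\begin{definition}[\citealp{SX}]
A \textbf{safe deviation} of $\varphi$ at $P$ is a matching in $E(\varphi)$ that neither equals $\varphi[P]$ nor is Pareto dominated by it. We call $\varphi$ \textbf{credible at $P$} if it has no safe deviation at $P$, and \textbf{credible} if this holds at every $P$.
\end{definition}

Equivalently,
\begin{equation}\label{eq:top}
\varphi\text{ is credible at }P
\quad\Longleftrightarrow\quad
\varphi[P]\geq\mu\ \text{ for all }\mu\in E(\varphi).
\end{equation}

\begin{definition}[\citealp{SX}]
Given $\Gamma$, a mechanism $\varphi$ is \textbf{more credible} than $\psi$ if $\varphi$ is credible at every profile at which $\psi$ is. It is \textbf{strictly more credible} if there is also a problem in which $\psi$ has a safe deviation and $\varphi$ has none.
\end{definition}

\section{Main results}\label{sec:main}

We state the three theorems of \citet{SX} in their original order and follow each with the idea of our proof. The common tool is a consequence of \eqref{eq:top}: if $E(\varphi)\subseteq E(\psi)$ and $\psi[P]$ does not Pareto dominate $\varphi[P]$, then $\varphi$ is credible at $P$ whenever $\psi$ is.

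\begin{thm}\label{thm:stable}
\leavevmode
\begin{itemize}
\item[(i)] For every observation structure, $\DA$ is more credible than each stable mechanism.
\item[(ii)] Under full observation, a stable mechanism is credible if and only if it is $\DA$.
\end{itemize}
\end{thm}

Any outcome of $\DA$ that student $i$ considers possible is $i$-stable. She can obtain it from any stable mechanism $\psi$ by imagining that everyone else listed only the school he received. Hence $E(\DA)\subseteq E(\psi)$, and student optimality does the rest.

\begin{thm}\label{thm:boston}
For every observation structure, $\DA$ is strictly more credible than $\BM$.
\end{thm}

The same imagined reports give $E(\DA)\subseteq E(\BM)$. The only extra point is that $\BM[P]$ might Pareto dominate $\DA[P]$. However, the designer can always play a best response on behalf of one student, and the resulting matching is explainable. If this helps nobody, then $\BM[P]$ is stable and cannot dominate $\DA[P]$.

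\begin{thm}\label{thm:efficient}
Let $\varphi$ be $\TTC$ or $\EA$.
\begin{itemize}
\item[(i)] Under full observation, $\DA$ is strictly more credible than $\varphi$.
\item[(ii)] Under own-assignment observation, $\varphi$ is strictly more credible than $\DA$.
\end{itemize}
\end{thm}

Given Theorem~\ref{thm:stable}, part~(i) needs only an example. In part~(ii), $\varphi[P]$ is efficient, so it suffices to show that $E(\varphi)\subseteq E(\DA)$. A student who sees only her own assignment can attribute it to $\DA$ as long as some matching closes all the better schools to her. For $\EA$, the $\DA$ matching does this. For $\TTC$, it is done by sending each student to the school that pointed to her on her cycle.

\section{Conclusion}\label{sec:conclusion}

The three rankings come from comparing sets of explainable matchings, and the comparison uses little about the mechanisms. The proof of Theorem~\ref{thm:boston} applies unchanged to any individually rational mechanism that keeps the first-round admissions of $\BM$ and never leaves vacant a seat that some student prefers to her assignment. The proof of Theorem~\ref{thm:efficient} applies to any efficient mechanism that weakly Pareto dominates $\DA$. We have not revisited the extensions of \citet{SX} to constrained lists, weak priorities, and affirmative action.

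\appendix

\section{Omitted proofs}\label{sec:proof}

Throughout, the problem and the observation structure are arbitrary unless we say otherwise.

\subsection{Proof of Theorem~\ref{thm:stable}}

\begin{lm}\label{lm:compare}
Suppose that $E(\varphi)\subseteq E(\psi)$, that $\psi[P]$ does not Pareto dominate $\varphi[P]$, and that $\psi$ is credible at $P$. Then $\varphi[P]=\psi[P]$, and $\varphi$ is credible at $P$.
\end{lm}

\begin{proof}
By \eqref{eq:top}, $\psi[P]\geq\mu$ for all $\mu\in E(\varphi)$. Taking $\mu=\varphi[P]$ forces $\psi[P]=\varphi[P]$. Now apply \eqref{eq:top} to $\varphi$.
\end{proof}

\begin{lm}\label{lm:reproduce}
Let $\psi$ be a stable mechanism or $\BM$. Then every $i$-stable matching belongs to $O_i(\psi)$. Consequently, $O_i(\DA)$ is the set of $i$-stable matchings, and $E(\DA)\subseteq E(\psi)$.
\end{lm}

\begin{proof}
At any reports, the outcome of $\psi$ is individually rational and has two further properties:
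\begin{itemize}
\item[(a)] a school that a student prefers to her assignment is full;
\item[(b)] if that school is her first choice, it is closed to her.
\end{itemize}
For a stable mechanism this holds by definition. Under $\BM$, the school in (a) rejected her, and the school in (b) did so in the first round.

Let $\mu$ be $i$-stable. Let $i$ report $P_i$, and let each $j\neq i$ list only $\mu(j)$, or nothing if $\mu(j)=\emptyset$. Call the outcome $\eta$. By individual rationality, $\eta(j)\in\{\mu(j),\emptyset\}$ for $j\neq i$.

If $i$ prefers $\mu(i)$ to $\eta(i)$, then $\mu(i)$ is a school and her seat there is vacant under $\eta$, contrary to (a). If she prefers $\eta(i)$ to $\mu(i)$, then $\eta(i)$ is a school that $\mu$ closes to her. She has therefore displaced a student who outranks her there and ranks it first, contrary to (b). So $\eta(i)=\mu(i)$, and $\eta(s)\subseteq\mu(s)$ for every $s$. A student in $\mu(s)\setminus\eta(s)$ would be unassigned while $s$ has a vacancy, contrary to (a). Hence $\mu=\eta\in O_i(\psi)$.

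Since $\DA$ is stable, every member of $O_i(\DA)$ is $i$-stable. The converse is the case $\psi=\DA$ above. Thus $O_i(\DA)\subseteq O_i(\psi)$ for all $i$, which gives $E(\DA)\subseteq E(\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $\psi$ be stable and credible at $P$. We have $E(\DA)\subseteq E(\psi)$ by Lemma~\ref{lm:reproduce}, and $\DA[P]\geq\psi[P]$. By Lemma~\ref{lm:compare}, $\DA$ is credible at $P$ and $\psi[P]=\DA[P]$. This proves (i), and shows that a credible stable mechanism must be $\DA$.

Under full observation, $E(\DA)=\bigcap_i O_i(\DA)$ is the set of stable matchings. Its greatest element is $\DA[P]$, so $\DA$ is credible by \eqref{eq:top}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:boston}}

\begin{lm}\label{lm:boston}
If $\BM$ is credible at $P$, then $\BM[P]$ is stable.
\end{lm}

\begin{proof}
Fix $i$. Let $C$ be the set of schools $s$ that are the first choice of at least $q_s$ students who outrank $i$ at $s$. When the others report $P_{-i}$, the first round closes every school in $C$ to $i$, whatever she reports.

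Let $x$ be her favorite option in $(S\setminus C)\cup\{\emptyset\}$, and let $\eta$ be the outcome when she ranks $x$ first and the others report $P_{-i}$. She gets $x$ in the first round, and all schools that she prefers to $x$ lie in $C$. So $\eta$ is $i$-stable, and $\eta\in O_i(\BM)$ by Lemma~\ref{lm:reproduce}. Also $\eta\in O_j(\BM)$ for $j\neq i$, because $j$ reported $P_j$. Thus $\eta\in E(\BM)$, and \eqref{eq:top} gives $\BM[P](i)\mathrel{R_i}x\mathrel{R_i}\emptyset$. All schools that $i$ prefers to $\BM[P](i)$ therefore lie in $C$, so $\BM[P]$ is $i$-stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boston}]
If $\BM$ is credible at $P$, then $\DA[P]\geq\BM[P]$ by Lemma~\ref{lm:boston}. Lemmas~\ref{lm:reproduce} and~\ref{lm:compare} then show that $\DA$ is credible at $P$. Strictness is Example~\ref{ex}(a).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:efficient}}

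\begin{lm}\label{lm:reverse}
Let $\varphi$ be $\TTC$ or $\EA$. Under own-assignment observation, $E(\varphi)\subseteq E(\DA)$.
\end{lm}

\begin{proof}
Fix $i$ and a profile $Q$ with $Q_i=P_i$, and let $x=\varphi[Q](i)$. Efficiency gives $x\mathrel{R_i}\emptyset$. By Lemma~\ref{lm:reproduce}, we need an $i$-stable matching that gives $x$ to $i$. It suffices to find a matching $\lambda$ that closes to $i$ every school she prefers to $x$. Indeed, we can then keep the students whom $\lambda$ places at those schools, give $x$ to $i$, and leave everyone else unassigned.

For $\EA$, take $\lambda=\DA[Q]$, which is $i$-stable and satisfies $x\mathrel{R_i}\lambda(i)$.

For $\TTC$, run the algorithm at $Q$. Let $\lambda$ send each student who leaves on a cycle to the school that \emph{points to her} on that cycle, and leave the other students unassigned. Each school $s$ lies on at most $q_s$ cycles, so $\lambda$ is a matching. If $i$ prefers $s$ to $x$, then $s$ had run out of seats before the step in which she left. So $s$ lay on $q_s$ earlier cycles. On each of them it pointed to a student other than $i$ while $i$ was still present, and that student must outrank $i$ at $s$. Hence $\lambda$ closes $s$ to $i$.
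\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:efficient}]
Under full observation, $\DA$ is credible by Theorem~\ref{thm:stable}, and $\varphi$ has a safe deviation in Example~\ref{ex}(c). This proves (i).

Under own-assignment observation, $E(\varphi)\subseteq E(\DA)$ by Lemma~\ref{lm:reverse}, and $\DA[P]$ does not Pareto dominate the efficient matching $\varphi[P]$. By Lemma~\ref{lm:compare}, $\varphi$ is credible at $P$ whenever $\DA$ is. Strictness is Example~\ref{ex}(b).
\end{proof}

\section{Omitted example}\label{sec:example}

\begin{example}\label{ex}
Take any $I$ and $S$, and single out students $1,2,3$ and schools $a,b$. Every school has one seat, and the priority orders of $a$ and $b$ begin
\[
1\succ_a2\succ_a3,\qquad 2\succ_b3\succ_b1.
\]
In the profiles below, any further students list nothing, and nobody lists any further school. We write $(\mu(1),\mu(2),\mu(3))$ for a matching that leaves the further students unassigned. The table shows each student's list, best school first, and the outcomes that we need.
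\[
\begin{array}{c|ccc|cccc}
 & 1 & 2 & 3 & \DA & \BM & \TTC & \EA\\ \hline
P^1 & a & a,b & b & (a,b,\emptyset) & (a,\emptyset,b) & & \\
P^2 & b,a & a,b & b & (a,b,\emptyset) & & (b,a,\emptyset) & (b,a,\emptyset)\\
P^3 & b,a & a & b & (a,\emptyset,b) & & (b,a,\emptyset) & (a,\emptyset,b)\\
P^4 & a & a & b & & & (a,\emptyset,b) & \\
P^5 & b,a & \text{none} & b & & & (a,\emptyset,b) & \\
P^6 & b,a & a & \text{none} & (b,a,\emptyset) & & & (b,a,\emptyset)
\end{array}
\]
The entries for $\DA$, $\BM$, and $\TTC$ come from running the algorithms. Those for $\EA$ are forced: the $\DA$ outcome is efficient at $P^3$ and $P^6$, and its only Pareto improvement at $P^2$ is $(b,a,\emptyset)$.

No matching closes $a$ to student $1$ or $b$ to student $2$. Since each student sees her own assignment, Lemma~\ref{lm:reproduce} shows that, for any $P$ and $\Gamma$,
\begin{equation}\label{eq:floor}
\text{every }\mu\in E(\DA)\text{ is individually rational, with }\mu(1)\mathrel{R_1}a\text{ and }\mu(2)\mathrel{R_2}b.
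\end{equation}

\smallskip
\noindent(a) \emph{At $P^1$, for any $\Gamma$, $\DA$ is credible and $\BM$ is not.}
By \eqref{eq:floor}, the only member of $E(\DA)$ is $(a,b,\emptyset)=\DA[P^1]$. This matching lies in $E(\BM)$ by Lemma~\ref{lm:reproduce}, and student $2$ prefers it to $\BM[P^1]$.

\smallskip
\noindent(b) \emph{At $P^2$, under own-assignment observation, $\TTC$ and $\EA$ are credible and $\DA$ is not.}
Let $\varphi$ be either of the first two. By Lemma~\ref{lm:reverse} and \eqref{eq:floor},
\[
E(\varphi)\subseteq E(\DA)\subseteq\{(a,b,\emptyset),(b,a,\emptyset)\}.
\]
The greater of these two matchings is $\varphi[P^2]$, so $\varphi$ is credible at $P^2$. Moreover, $\varphi[P^2]$ lies in $E(\DA)$, and student $1$ prefers it to $\DA[P^2]$.

\smallskip
\noindent(c) \emph{At $P^3$, under full observation, neither $\TTC$ nor $\EA$ is credible.}
$\TTC$ selects $(a,\emptyset,b)$ at $P^4$, which changes only the report of student $1$, and at $P^5$, which changes only that of student $2$. Every student can use at least one of these two profiles as her explanation, and student $3$ prefers this matching to $\TTC[P^3]$. Likewise, $\EA$ selects $(b,a,\emptyset)$ at $P^2$ and at $P^6$, which change only the reports of students $2$ and $3$, respectively. Student $1$ prefers this matching to $\EA[P^3]$.
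\end{example}

\end{document}
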